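\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Regularity of weakly $p$-harmonic mappings]{Regularity of weakly $p$-harmonic mappings into Cartan--Hadamard manifolds and regular balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

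\begin{abstract}
Let $M$ and $N$ be Riemannian manifolds, with $\dim M=n$ and $N$ complete. We prove that if $N$ is simply connected and non-positively curved, then every weakly $p$-harmonic mapping $u\colon M\to N$, $1<p<\infty$, is locally $C^{1,\alpha}$. Neither stationarity nor boundedness is assumed. We obtain the same conclusion for weakly $p$-harmonic mappings into an arbitrary regular geodesic ball when $p>2-2/n$. This confirms a conjecture of Fuchs for these exponents, and in particular for all $p\ge2$. For the remaining exponents we prove it for stationary mappings, and for all weak solutions under an explicit bound on the radius. Finally, for $p\geq2$, a weakly $p$-harmonic mapping into a regular ball is the unique energy minimizer in that ball with its boundary values.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ and $(N,h)$ be Riemannian manifolds, $n=\dim M\ge2$, and let $1<p<\infty$. Critical points $u\colon M\to N$ of the $p$-energy $\int_M|\na u|^p$ may be very irregular: for $p=2$ they can be discontinuous everywhere \cite{R}. The purpose of this paper is to exclude singularities by convexity of the target alone, without assuming that $u$ is minimizing or stationary.

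\subsection{Background}

For $p=2$ the picture is classical. Hildebrandt, Kaul and Widman \cite{HKW} showed that a weakly harmonic mapping into a regular geodesic ball is smooth. The radius of such a ball is less than $\pi/(2\sqrt\kappa)$, where $\kappa$ bounds the curvature from above; see Definition~\ref{def}. J\"ager and Kaul \cite{JK} proved uniqueness for the Dirichlet problem in the same balls.

For $p\neq2$, partial regularity of minimizers goes back to Hardt and Lin \cite{HL}, Luckhaus \cite{L} and Fuchs \cite{F90}. For $p\ge2$, Fuchs obtained everywhere regularity for minimizers in a regular ball \cite{F88}, and for stationary mappings when the radius is less than $\pi/(4\sqrt\kappa)$ \cite{F89}. Guo and Xiang \cite{GX} treated all $p\in(1,\infty)$. Their main theorem states that a \emph{stationary} $p$-harmonic mapping with \emph{relatively compact image} in a Cartan--Hadamard manifold is locally $C^{1,\alpha}$. Their second theorem gives this regularity for \emph{minimizers} in a regular ball.

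Less is known about weak solutions. For $p\ge2$, Fardoun \cite{Fa} reached the optimal radius when $N$ is a round sphere. For general compact $N$ and $p\ge 2$, Fardoun and Regbaoui \cite{FR} proved regularity, minimality and uniqueness in balls of a sufficiently small radius $\varepsilon(N,p)$, and asked for the optimal value of this radius. Continuity in every regular ball was conjectured by Fuchs \cite[p.~131]{F89}; see \cite[Remark 3.4]{GX}. We are thus led to the following forms of the two questions raised in \cite{GX}.

\begin{description}
\item[Question (NPC)] \emph{Is every weakly $p$-harmonic mapping into a Cartan--Hadamard manifold locally $C^{1,\alpha}$?}
\item[Question (Regular ball)] \emph{Is every weakly $p$-harmonic mapping into a regular geodesic ball locally $C^{1,\alpha}$?}
\end{description}

We answer the first question for all $p$, and the second for $p>2-2/n$. There are two obstacles. A weak solution does not come with a monotonicity formula. Moreover, a convex function of $u$ is a subsolution only for the operator $\dv(|\na u|^{p-2}\na\,\cdot)$, for which the Green function estimates and Harnack inequalities used when $p=2$ are unavailable.

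\subsection{Main results}

All manifolds are smooth, $N$ is complete and isometrically embedded in $\R^k$, and $\Omega$ is a domain in the interior of $M$. A mapping $u\in W^{1,p}_{\rm loc}(\Omega,\R^k)$ with values a.e.\ in $N$ is \emph{weakly $p$-harmonic} if
\begin{equation}\label{weak}
\int_\Omega|\na u|^{p-2}\langle\na u,\na\psi\rangle=0
\end{equation}
for all compactly supported $\psi\in W^{1,p}\cap L^\infty(\Omega,\R^k)$ with $\psi(x)\in T_{u(x)}N$ a.e. Integrands of this kind are taken to be zero where $\na u=0$. If the image lies in a compact set, \eqref{weak} is equivalent to
\begin{equation}\label{pde}
-\dv(|\na u|^{p-2}\na u)=|\na u|^{p-2}A(u)(\na u,\na u),
\end{equation}
with $A$ the second fundamental form of $N$. We call $u$ \emph{stationary} if it is also critical for variations of the domain, that is, if
\begin{equation}\label{stat}
\int_\Omega|\na u|^p\dv X-p|\na u|^{p-2}\langle du,du\circ\na X\rangle=0
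\end{equation}
for all smooth compactly supported vector fields $X$ on $\Omega$.

The first result removes both hypotheses on $u$ from \cite[Theorem 1.1]{GX}.

\begin{theorem}\label{npc}
Let $1<p<\infty$ and let $N$ be simply connected with non-positive sectional curvature. Then every weakly $p$-harmonic mapping $u\colon\Omega\to N$ is locally $C^{1,\alpha}$ for some $\alpha\in(0,1)$.
\end{theorem}

We deduce it from a theorem that allows positive curvature.

\begin{definition}[\cite{HKW}]\label{def}
A closed geodesic ball $K=\overline B_R(P)\subset N$ is \emph{regular} if it does not meet the cut locus of $P$ and $\sqrt\kappa R<\pi/2$, where $\kappa\ge0$ is an upper bound for the sectional curvature on $K$.
\end{definition}

\begin{theorem}\label{ball}
Let $1<p<\infty$ and let $u\colon\Omega\to N$ be weakly $p$-harmonic with values in a regular ball $K=\overline B_R(P)$. Then $u$ is locally $C^{1,\alpha}$ for some $\alpha\in(0,1)$ in each of the following cases:
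\begin{enumerate}
\item[(a)] $p>2-2/n$;
\item[(b)] $\tan(\sqrt\kappa R)\le\frac15\sqrt{p-1}$;
\item[(c)] $u$ is stationary.
\end{enumerate}
\end{theorem}

Case (a) covers all $p\geq2$, and all $p>1$ if $n=2$. Case (c) extends \cite[Theorem 1.3]{GX} from minimizing to stationary mappings and doubles the radius in \cite{F89}. The radius cannot be increased: for $p<n$, the mapping $x\mapsto(x/|x|,0)$ into a closed hemisphere of $\mathbb S^n$ is weakly $p$-harmonic and stationary. The proof also gives a Liouville theorem with no assumption on the energy (Theorem~\ref{liou}).

The third result extends the theorem of J\"ager and Kaul.

\begin{theorem}\label{min}
Let $K$ be a regular ball, and assume that $p\ge2$ or that {\rm(b)} holds. Let $D\subset M$ be a relatively compact domain with non-empty Lipschitz boundary. If $u\in W^{1,p}(D,K)$ is weakly $p$-harmonic and $v\in W^{1,p}(D,K)$ has the same trace, then
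\[
\int_D|\na u|^p\le\int_D|\na v|^p,
\]
with equality only if $u=v$. In particular, the Dirichlet problem has at most one weak solution with values in $K$.
\end{theorem}

Uniqueness fails in a closed hemisphere, as half great circles with common endpoints show. For $p\ge2$, Theorems~\ref{ball} and~\ref{min} therefore give the optimal curvature bound on the radius asked for in \cite{FR}.

The passage from minimality to stationarity and then to regularity is the one used in \cite{FR}. We obtain minimality from an explicit test field. It is modelled on the comparison functions of \cite{JK} and on Picone's identity. For sphere-valued mappings, a related deduction of minimality from a weighted quadratic inequality appears in Vinokurov \cite[Lemma 5.6]{V}.

For $2-2/n<p<2$ we argue differently. If there is a singularity, we choose a singular entire solution whose image is as small as possible. A De Giorgi iteration bounds from below the measure of the preimage of each small cap of this image. Averaging over the directions of the caps then forces the image to have a vertex, which is impossible. Shrinking the image is a classical device for $p=2$ (see Caffarelli \cite{C}), and the use of the Sobolev inequality on spheres in the iteration comes from Bella and Sch\"affner \cite{BS}.

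\subsection{Structure of the paper}

Section~\ref{s2} reduces Theorem~\ref{npc} to Theorem~\ref{ball}. Theorem~\ref{min} is proved in Section~\ref{s3} and Theorem~\ref{ball} in Section~\ref{s4}. Section~\ref{s5} describes what remains open. The appendix contains the compactness and small energy estimates. The letters $c,C$ denote positive constants that may change from line to line.

\section{Proof of Theorem~\ref{npc}}\label{s2}

Let $N$ be simply connected and non-positively curved.

\begin{lemma}\label{bdd}
If $u\colon\Omega\to N$ is weakly $p$-harmonic and $P\in N$, then $\rho=d(u,P)$ is locally bounded.
\end{lemma}

\begin{proof}
Compactly supported Lipschitz functions and vector fields on $N$ have Lipschitz extensions to $\R^k$, so they may be composed with $u$. In particular $|\na\min(\rho,T)|\le|\na u|$ for every $T$, and Poincar\'e's inequality gives $\rho\in W^{1,p}_{\rm loc}$. By Hessian comparison, the smooth field $X=\frac12\grad d(\cdot,P)^2$ satisfies $\langle\na_\xi X,\xi\rangle\ge|\xi|^2$.

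Put $U=1+\rho$, $U_T=\min(U,T)$ for $T>1$, and $\zeta_L=\min(1,(2-\rho/L)_+)$. Let $s\ge0$ and $0\le\eta\in C_0^\infty(\Omega)$, and test \eqref{weak} with $\eta^pU_T^s\zeta_LX(u)$. Differentiating $U_T^s$ produces a non-negative term. Differentiating $\zeta_L$ produces a term of size at most $2T^s\int_{\{\rho>L\}}\eta^p|\na u|^p$, which tends to zero as $L\to\infty$. Hence
\[
\int\eta^pU_T^s|\na u|^p\le p\int\eta^{p-1}|\na\eta|\,U_T^s\,\rho\,|\na u|^{p-1}.
\]
By H\"older's inequality the left side is at most $p^p\int U_T^sU^p|\na\eta|^p$. Therefore
\[
\|\na(\eta UU_T^{s/p})\|_{L^p}\le C(p)(1+s)\|UU_T^{s/p}\na\eta\|_{L^p}.
\]
Apply Sobolev's inequality on a small coordinate ball and let $T\to\infty$. With $q=p+s$ we get, for $r'<r$,
\[
\|U\|_{L^{qn/(n-1)}(B_{r'})}\le\Big(\frac{Cq}{r-r'}\Big)^{p/q}\|U\|_{L^q(B_r)}\qquad(q\ge p).
\]
Moser's iteration, started at $q=p$, shows that $U$ is locally bounded.
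\end{proof}

\begin{proof}[Proof of Theorem~\ref{npc}]
By Lemma~\ref{bdd}, $u$ locally takes values in a closed geodesic ball. By the Cartan--Hadamard theorem this ball is regular with $\kappa=0$, so Theorem~\ref{ball}(b) applies.
\end{proof}

\section{Proof of Theorem~\ref{min}}\label{s3}

From now on $K=\overline B_R(P)$ is a regular ball. If $\kappa=0$, we replace $\kappa$ by a positive number so small that $\sqrt\kappa R<\pi/2$ and (b) still hold. After scaling $N$ we may thus assume that $\kappa=1$ and $R<\pi/2$.

\subsection{A test field}

We use the following standard fact (see \cite{J}). Any two points $y,z\in K$ are joined by a unique geodesic in $K$. It is the shortest curve in $K$ between them, it has no conjugate points, and its initial velocity $\exp_y^{-1}z$ is smooth in $(y,z)$. We write $d=d(y,z)\le2R<\pi$ for its length, which is comparable to $|y-z|$.

Set $F=-\log\cos d(\cdot,P)$. Hessian comparison gives
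\begin{equation}\label{hess}
\Hess F\ge h+dF\otimes dF,\qquad|\grad F|\le\tan R\qquad\text{on }K.
\end{equation}
For $\lambda\in\{1,2\}$ define
\[
\psi_\lambda(y,z)=\frac{\sin d}{d}\exp_y^{-1}z-\lambda(1-\cos d)\grad F(y)\in T_yN .
\]
This field is smooth on $K\times K$, and $|\psi_\lambda(y,z)|\le C|y-z|$. We also need the Lipschitz function $\Theta(y,z)=e^{F(y)}\sqrt{1-\cos d}$.

Let $y\ne z$, let $\gamma\colon[0,d]\to K$ be the unit speed geodesic from $y$ to $z$, and let $\xi\in T_yN$, $\zeta\in T_zN$. Denote by $\xi_1,\zeta_1$ their components along $\gamma'$ and by $\xi_2,\zeta_2$ the lengths of their normal parts. Put $\hat\xi=(\xi_1,\xi_2)$ and $\hat\zeta=(\zeta_1,\zeta_2)$. A dot denotes the (covariant) derivative in the direction $(\xi,\zeta)$.

\begin{lemma}\label{field}
With $\tau=\tan R$, we have
\begin{align}
\langle\xi,\dot\psi_1\rangle&\le\tfrac12(|\zeta|^2-|\xi|^2)-e^{-2F(y)}\dot\Theta^2,\label{f1}\\
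\langle\xi,\dot\psi_2\rangle&\le\hat\xi\cdot(\hat\zeta-\hat\xi)+3\tau\sin d\,|\xi||\hat\zeta-\hat\xi|-\tfrac12\sin^2d\,|\xi|^2.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
Write $\omega=1-\cos d$, $\beta=dF(\xi)$ and $\sigma=\dot d=\zeta_1-\xi_1$. Let $J$ be the normal part of the Jacobi field along $\gamma$ with end values $\xi,\zeta$. The derivative of $\sin d\;\gamma'(0)$ in the direction $(\xi,\zeta)$ is $\sigma\cos d\;\gamma'(0)+\sin d\;J'(0)$.

The curvature bound gives $|J|''+|J|\ge0$ in the sense of distributions. If $\xi_2\neq0$, integration against $\sin(d-s)\ge0$ over $[0,d]$ yields $\sin d\,|J|'(0)\le\zeta_2-\xi_2\cos d$. Thus, in all cases,
\[
\sin d\,\langle J(0),J'(0)\rangle\le\xi_2\zeta_2-\xi_2^2\cos d .
\]
Together with \eqref{hess}, this gives
\begin{equation}\label{f3}
\langle\xi,\dot\psi_\lambda\rangle-\hat\xi\cdot(\hat\zeta-\hat\xi)\le-\sigma(\omega\xi_1+\lambda\beta\sin d)+\omega\xi_2^2-\lambda\omega(|\xi|^2+\beta^2).
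\end{equation}
Since $\sin^2d=\omega(2-\omega)$, for $\lambda=1$ the right side equals
\[
\frac{\sigma^2}2-\omega\Big(\xi_1+\frac\sigma2\Big)^2-\omega\Big(\beta+\frac{\sigma\sin d}{2\omega}\Big)^2 .
\]
The last term is $-e^{-2F}\dot\Theta^2$, and $\hat\xi\cdot(\hat\zeta-\hat\xi)+\frac12\sigma^2\le\frac12(|\zeta|^2-|\xi|^2)$. This proves \eqref{f1}.

For $\lambda=2$ the right side of \eqref{f3} is at most $(\omega+2\tau\sin d)|\sigma||\xi|-\omega|\xi|^2$. Now \eqref{f2} follows from $\frac12\sin^2d\le\omega=\sin d\tan(d/2)\le\tau\sin d$.
\end{proof}

\subsection{Minimality and uniqueness}

\begin{proof}[Proof of Theorem~\ref{min}]
If $p\ge2$, put $\psi=\psi_1(u,v)$ and $\vartheta=\Theta(u,v)$. If $p<2$, put $\psi=\psi_2(u,v)$ and $\vartheta=d(u,v)$. Both $\psi$ and $\vartheta$ belong to $W_0^{1,p}\cap L^\infty(D)$. We claim that, almost everywhere,
\begin{equation}\label{cal}
|\na u|^{p-2}\langle\na u,\na\psi\rangle\le\tfrac1p\big(|\na v|^p-|\na u|^p\big),
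\end{equation}
and that equality implies $\na\vartheta=0$. The theorem follows from this claim. Indeed, the left side has integral zero by \eqref{pde}, which gives the energy inequality. If the energies agree, then $\vartheta=0$, that is, $u=v$.

Almost everywhere on $\{u=v\}$, both sides of \eqref{cal} and $\na\vartheta$ vanish. Where $\na u=0$, the inequality is trivial, and equality forces $\na v=0$ and hence $\na\vartheta=0$. At the other points we apply Lemma~\ref{field} to $(\xi,\zeta)=(du(e_i),dv(e_i))$ and sum over an orthonormal basis $e_1,\dots,e_n$.

If $p\ge2$, the claim follows from \eqref{f1} and the convexity of $t\mapsto t^{p/2}$, which gives
\[
\tfrac12|\na u|^{p-2}(|\na v|^2-|\na u|^2)\le\tfrac1p(|\na v|^p-|\na u|^p).
\]

If $p<2$, collect the vectors $\hat\xi$ into $X\in\R^{2n}$ and the vectors $\hat\zeta$ into $Z\in\R^{2n}$. Then $|X|=|\na u|$ and $|Z|=|\na v|$. By homogeneity we may assume $|X|=1$. Let $s=|Z-X|$. From \eqref{f2} and $\sin d\le2\tau$ we obtain
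\[
\langle\na u,\na\psi\rangle-X\cdot(Z-X)\le3\tau s\sin d-\tfrac12\sin^2d\le6\tau^2\min(s,s^2).
\]
On the segment from $X$ to $Z$, the Hessian of $|\cdot|^p/p$ is at least $(p-1)(1+s)^{p-2}\ge(p-1)/(1+s)$. Hence
\[
\tfrac1p(|Z|^p-1)-X\cdot(Z-X)\ge\frac{(p-1)s^2}{2(1+s)}\ge\frac{p-1}4\min(s,s^2).
\]
By (b), $6\tau^2<(p-1)/4$. This proves \eqref{cal}. Equality forces $s=0$, and then $\na d(u,v)=0$.
\end{proof}

\section{Proof of Theorem~\ref{ball}}\label{s4}

\subsection{Reduction to a Liouville theorem}

Let $\F$ be the set of weakly $p$-harmonic mappings from Euclidean $\R^n$ into $K$. For a mapping defined on a subset of $\R^n$ we write, with Euclidean norm and measure,
\[
\E_v(x,r)=r^{p-n}\int_{B_r(x)}|\na v|^p\,dx,\qquad\E_v(r)=\E_v(0,r).
\]
The next proposition holds for every $p>1$ and every regular ball. It is proved in the appendix.

\begin{proposition}\label{std}
\begin{enumerate}
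\item[(i)] Let $u_j$ be $K$-valued mappings on balls exhausting $\R^n$, weakly $p$-harmonic for metrics that converge in $C^1_{\rm loc}$ to the Euclidean one. Then a subsequence converges, strongly in $W^{1,p}_{\rm loc}$ and a.e., to some $v\in\F$. If the $u_j$ are stationary, so is $v$.
\item[(ii)] There are $\varepsilon,C>0$ such that $\E_v(r)\le C$ for all $v\in\F$ and $r>0$, and such that every non-constant $v\in\F$ satisfies $\E_v(r)\ge\varepsilon$ for all large $r$.
\item[(iii)] If $u\colon\Omega\to K$ is weakly $p$-harmonic and $\liminf_{r\to0}\E_u(r)=0$ in normal coordinates at $x_0$, then $u$ is $C^{1,\alpha}$ near $x_0$, with $\alpha=\alpha(n,k,p)$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{liou}
A mapping $v\in\F$ is constant if {\rm(a)} or {\rm(b)} holds, or if $v$ is stationary.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ball}]
Fix $x_0\in\Omega$. By Proposition~\ref{std}(i), the mappings $u(\exp_{x_0}(r_jx))$ converge strongly to some $v\in\F$ along a sequence $r_j\to0$, and $v$ is stationary in case (c). By Theorem~\ref{liou}, $v$ is constant. So $\E_u(r_j)\to0$, and Proposition~\ref{std}(iii) applies.
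\end{proof}

To prove Theorem~\ref{liou}, we introduce
\[
\Sc=\{v\in\F:\ \E_v(r)\ge\varepsilon\text{ for all }r>0\}.
\]
This set is invariant under dilations and compact in $W^{1,p}_{\rm loc}$. If $v\in\F$ is not constant, then by Proposition~\ref{std} the mappings $v(r_j\,\cdot)$ converge to some $v_\infty\in\Sc$ along a sequence $r_j\to\infty$.

\subsection{Proof of Theorem~\ref{liou}: the stationary case}

Suppose that $v$ is stationary and not constant. Radial fields in \eqref{stat} give the monotonicity formula (cf.\ \cite[Lemma 4.1]{HL})
\[
\E_v(r)-\E_v(s)=p\int_{B_r\setminus B_s}|x|^{p-n}|\na v|^{p-2}|\partial_rv|^2\,dx\qquad(0<s<r).
\]
Since $\E_v$ is bounded and monotone, $\E_{v_\infty}$ is constant. As $v_\infty$ is stationary, the same formula gives $\partial_rv_\infty=0$. Test \eqref{weak} for $v_\infty$ with $\eta\grad F(v_\infty)$, where $\eta\ge0$ is a radial cut-off function. The term containing $\na\eta$ vanishes, so \eqref{hess} gives $\int\eta|\na v_\infty|^p\le0$. This contradicts $v_\infty\in\Sc$.

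If $p\ge2$ or (b) holds, every $v\in\F$ is stationary by Theorem~\ref{min}, because variations of the domain do not change the image. It remains to prove that $\Sc=\emptyset$ when $2-2/n<p<2$.

\subsection{Proof of Theorem~\ref{liou}: the case $2-2/n<p<2$}

Assume that $\Sc\ne\emptyset$. For $a\in\R^k$ put $F_a(y)=F(y)+a\cdot y$. Fix an open ball $\B\subset\R^k$ about the origin, of radius at most $1$, so small that
\[
\Hess F_a\ge\tfrac12h\quad\text{on $K$ for all }a\in\B.
\]
For $v\in\Sc$ let $H_v(a)=\esssup_{\R^n}F_a(v)$. These functions of $a$ are convex, Lipschitz and uniformly bounded on $\B$. For fixed $a$, $H_v(a)$ is lower semicontinuous under a.e.\ convergence of $v$. By compactness and Fatou's lemma, some $v\in\Sc$ minimizes $\int_\B H_v\,da$. We fix this $v$ and set
\[
G(a,y)=H_v(a)-F_a(y).
\]
Let $v_0\in\Sc$ be a limit of $v(r_j\,\cdot)$ with $r_j\to0$. Then $H_{v_0}(a)\le\esssup_{B_{1/2}}F_a(v)\le H_v(a)$. By minimality and continuity, equality holds throughout $\B$. Thus
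\begin{equation}\label{touch}
\essinf_{B_{1/2}}G(a,v)=0\qquad\text{for every }a\in\B.
\end{equation}

Let $K_0\subset K$ be the essential range of $v$, so that $G\ge0$ on $\B\times K_0$. Define a measure on $K_0$ and the \emph{caps} of $K_0$ by
\[
\mu(E)=|\{x\in B_1:v(x)\in E\}|,\qquad\C(a,t)=\{y\in K_0:G(a,y)<t\}.
\]
By \eqref{touch}, $\mu(\C(a,t))>0$ for all $a\in\B$ and $t>0$.

Put $\chi=(n-1)/(n-1-p)$ if $n\ge3$, and $\chi=2/(p-1)$ if $n=2$. Then $W^{1,p}(\mathbb S^{n-1})\subset L^{p\chi}(\mathbb S^{n-1})$. The assumption $p>2-2/n$ gives $(p-1)\chi>1$, which means that
\begin{equation}\label{nu}
\nu:=\frac{(2-p)\chi}{\chi-1}\in(0,1).
\end{equation}

In the next two lemmas we consider $a\in\B$, $t>0$, $y_0\in K_0$ and $\Lambda\ge1$ such that
\begin{equation}\label{ap}
|y-y_0|\le\Lambda t\qquad\text{for all }y\in\C(a,t).
\end{equation}
Constants do not depend on $a,t,y_0,\Lambda$. Fix $\delta\in(0,\frac14]$ with $4\delta\sup_K|A|\le1$, and define
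\[
\Phi(y)=\frac12-\frac{G(a,y)}t+\frac{\delta|y-y_0|^2}{\Lambda^2t^2},\qquad
W=\begin{cases}\Phi(v)_+&\text{where }v\in\C(a,t),\\0&\text{elsewhere.}\end{cases}
\]
On the cap we have $\Phi\le\frac34$, and $\Phi\le0$ where $G\ge\frac34t$. Hence $W$ is the product of $\Phi(v)_+$ and a Lipschitz cut-off function of $G(a,v)$. In particular $W\in W^{1,p}_{\rm loc}$ and $0\le W\le\frac34$. For $l\ge0$ put
\[
Y_l=(W-l)_+^{\frac12+\frac1p}.
\]

\begin{lemma}\label{cacc}
If \eqref{ap} holds, then for every $l\geq0$ and every compactly supported Lipschitz function $\eta\ge0$,
\[
\int\eta^p|\na Y_l|^p\le C\Lambda^{2-p}\int_{\{W>l\}}|\na\eta|^p .
\]
\end{lemma}

\begin{proof}
At points of the cap we have $|\grad\Phi|\le C/t$ and
\[
\Hess\Phi\ge\Big(\frac1{2t}+\frac{2\delta}{\Lambda^2t^2}\big(1-\Lambda t\sup_K|A|\big)\Big)h\ge\frac{2\delta}{\Lambda^2t^2}h .
\]
Let $Z=(W-l)_+$ and $w=|\na v|^{p-2}$, and put
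\[
I_1=\int\eta^pw|\na Z|^2,\qquad I_2=\int\eta^pZ|\na v|^p,\qquad I=\int_{\{W>l\}}|\na\eta|^p.
\]
Testing \eqref{weak} with $\eta^pZ\grad\Phi(v)$ gives
\[
I_1+\frac{2\delta}{\Lambda^2t^2}I_2\le p\int\eta^{p-1}|\na\eta|\,Z\,w|\na Z| .
\]
Since $p<2$ and $|\na Z|\le C|\na v|/t$,
\[
w|\na Z|=(w|\na Z|^2)^{1-\frac1p}(w|\na Z|^{2-p})^{\frac1p}\le Ct^{\frac{p-2}p}(w|\na Z|^2)^{1-\frac1p}.
\]
Young's inequality and $Z\leq1$ now yield $I_1\le Ct^{p-2}I$ and $I_2\le C\Lambda^2t^pI$. By H\"older's inequality,
\[
\int\eta^p|\na Y_l|^p=C\int\eta^pZ^{1-\frac p2}|\na Z|^p\le CI_1^{\frac p2}I_2^{1-\frac p2}\le C\Lambda^{2-p}I.\qedhere
\]
\end{proof}

\begin{lemma}\label{mass}
If \eqref{ap} holds, then $\mu(\C(a,t))\ge c\Lambda^{-\nu}$.
\end{lemma}

\begin{proof}
Let $m=\mu(\C(a,t))$. We may assume $m\le\frac12|B_{1/2}|$. For $j\geq0$ set $l_j=\frac14(1-2^{-j})$ and $r_j=\frac12+2^{-j-1}$. Call a number $b$ \emph{admissible at step $j$} if
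\[
\mathcal H^{n-1}(\partial B_r\cap\{W>l_j\})\le b
\]
for all $r$ in a set $T_j\subset(r_{j+1},r_j)$ of at least half the length of this interval. By Chebyshev's inequality, $b_0=8m$ is admissible at step $0$.

Suppose that $b_j$ is admissible at step $j$. Apply Lemma~\ref{cacc} with $\eta(x)=|T_j\cap(|x|,\infty)|/|T_j|$, whose gradient vanishes a.e.\ outside $\{|x|\in T_j\}$. The function $Y_{l_j}$ is zero on at least half of $B_{r_{j+1}}$, so Poincar\'e's inequality applies as well. We obtain
\begin{equation}\label{it}
\int_{B_{r_{j+1}}}|\na Y_{l_j}|^p+Y_{l_j}^p\le C^{j+1}\Lambda^{2-p}b_j .
\end{equation}
For at least half of the radii $r\in(r_{j+2},r_{j+1})$, the same bound with a larger $C$ holds for $\|Y_{l_j}\|_{W^{1,p}(\partial B_r)}^p$. On $\{W>l_{j+1}\}$ we have $Y_{l_j}\ge4^{-j-3}$. Sobolev's inequality on these spheres therefore shows that
\[
b_{j+1}=\big(C_1^{j+1}\Lambda^{2-p}b_j\big)^\chi
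\]
is admissible at step $j+1$, for a fixed constant $C_1$.

By \eqref{nu}, the numbers $x_j=\Lambda^\nu b_j$ satisfy $x_{j+1}=(C_1^{j+1}x_j)^\chi$. If $x_0$ is smaller than a constant depending only on $C_1$ and $\chi$, then $x_j\to0$ faster than any geometric sequence. In that case \eqref{it} gives $W\le\frac14$ a.e.\ on $B_{1/2}$. But $\esssup_{B_{1/2}}W\ge\frac12$ by \eqref{touch}. Hence $8m\Lambda^\nu=x_0\ge c$.
\end{proof}

We now average over $a$ to find a vertex of $K_0$.

\begin{lemma}\label{vertex}
There are $a\in\B$, $y_0\in K_0$ and $\Lambda\ge1$ such that $G(a,y_0)=0$ and \eqref{ap} holds for every $t>0$.
\end{lemma}

\begin{proof}
For $y\in K_0$, the set $S(y,t)=\{a\in\B:G(a,y)<t\}$ is open and convex. Suppose that it contains the open ball of radius $r$ about $a$. For $y'\in\C(a,t)$ and $|b|<r$ we have
\begin{align*}
0\le G(a+b,y')&=G(a+b,y)+G(a,y')-G(a,y)-b\cdot(y'-y)\\
&\le2t-b\cdot(y'-y).
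\end{align*}
Consequently
\begin{equation}\label{diam}
|y'-y|\le2t/r\qquad\text{for all }y'\in\C(a,t).
\end{equation}
Lemma~\ref{mass} with $\Lambda=2/r$ gives
\[
\frac1{\mu(\C(a,t))}\le C\dist(a,\partial S(y,t))^{-\nu}\qquad\text{for every }y\in\C(a,t).
\]
Integrate over $y\in\C(a,t)$ with respect to $\mu$, and then over $a\in\B$. By Fubini's theorem,
\[
|\B|\le C\int_{K_0}\int_{S(y,t)}\dist(a,\partial S(y,t))^{-\nu}\,da\,d\mu(y).
\]
If $S\subset\B$ is open and convex, its inner parallel sets are convex and so have perimeter at most that of $\B$. By the coarea formula,
\[
|\{a\in S:\dist(a,\partial S)<s\}|\le\min(|S|,Cs).
\]
Since $\nu<1$, this implies $\int_S\dist(a,\partial S)^{-\nu}\,da\le C|S|^{1-\nu}$. Therefore
\[
|\B|\le C\int_{K_0}|S(y,t)|^{1-\nu}\,d\mu(y)\qquad\text{for all }t>0.
\]
Let $t\downarrow0$. By dominated convergence there is $y_0\in K_0$ for which the convex set $\bigcap_{t>0}S(y_0,t)=\{a\in\B:G(a,y_0)=0\}$ has positive measure. This set contains a ball, with some centre $a$ and radius $r$. Now \eqref{diam} proves the lemma with $\Lambda=2/r$.
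\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{liou}]
Take $a,y_0,\Lambda$ from Lemma~\ref{vertex}. As $t\downarrow0$, the caps $\C(a,t)$ decrease to $\{y_0\}$. Hence $\mu(\{y_0\})>0$ by Lemma~\ref{mass}. By Lemma~\ref{cacc}, the corresponding functions $Y_0$ are bounded in $W^{1,p}(B_1)$ uniformly in $t$. They converge a.e.\ to $2^{-\frac12-\frac1p}\mathbf 1_{\{v=y_0\}}$. An indicator function in $W^{1,p}(B_1)$ is constant, so $v=y_0$ a.e.\ in $B_1$. This contradicts $\E_v(1)\ge\varepsilon$. Thus $\Sc=\emptyset$.
\end{proof}

\section{Concluding remarks}\label{s5}

The question on regular balls is not settled here when $n\ge3$, $1<p\le2-2/n$ and the radius exceeds the bound in (b). The restriction on $p$ enters only through the inequality $\nu<1$, which makes $\dist(\cdot,\partial S)^{-\nu}$ integrable in Lemma~\ref{vertex}. By Theorem~\ref{ball}(c), it would suffice in the remaining range to show that weak solutions with values in a regular ball are stationary. We have not tried to optimize the constant $\frac15$ in (b).

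\appendix
\section{Compactness and small energy regularity}

We prove Proposition~\ref{std}. Apart from the use of Lemma~\ref{field}, the arguments are of a well-known type; compare \cite{HL,HLM}. We work in coordinates in which the metric lies between $\frac12$ and $2$ times the Euclidean one.

Put $\mathcal A(X)=|X|^{p-2}X$ and $V(X)=|X|^{(p-2)/2}X$. Recall that
\begin{equation}\label{V}
(\mathcal A(X)-\mathcal A(Q))\cdot(X-Q)\simeq|V(X)-V(Q)|^2\simeq(|X|+|Q|)^{p-2}|X-Q|^2 .
\end{equation}
Write $\Psi_z(r)=\inf_Q\int_{B_r}|V(\na z)-V(Q)|^2$. We use the following estimates for weak solutions $z\in W^{1,p}(B_r,\R^k)$ of $\dv\mathcal A(\na z)=0$, $1<p<\infty$ (see \cite{U,AF,DSV}):
\begin{equation}\label{uhl}
\sup_{B_{r/2}}|\na z|^p\le Cr^{-n}\int_{B_r}|\na z|^p,\qquad\Psi_z(s)\le C(s/r)^{n+\sigma}\Psi_z(r)\quad(s<r).
\end{equation}
Here $C$ and $\sigma>0$ depend only on $n,k,p$.

\subsection*{Caccioppoli's inequality}
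Let $u$ be weakly $p$-harmonic on $B_{2r}(x)$ with values in $K$. Then
\begin{equation}\label{ca}
\E_u(x,r)\le Cr^{-n}\int_{B_{2r}(x)}|u-b|^p\qquad\text{for all }b\in\R^k .
\end{equation}
An inequality of this form appears in \cite{F88,GX}. We derive it from Lemma~\ref{field}, since $d(\cdot,y)^2$ need not be convex on $K$ when $R>\pi/4$. Let $y\in K$ be nearest to $b$, so that $|u-y|\le2|u-b|$. Test \eqref{weak} with $\eta^p\psi_1(u,y)$ and use \eqref{f1} with $\zeta=0$. This gives
\[
\frac12\int\eta^p|\na u|^p\le C\int\eta^{p-1}|\na\eta||\na u|^{p-1}|u-y|,
\]
and \eqref{ca} follows from Young's inequality. In particular $\E_u(x,r)\le C$. By the Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{G}, there is $q>p$ such that
\begin{equation}\label{geh}
\Big(r^{-n}\int_{B_r(x)}|\na u|^q\Big)^{1/q}\le C\Big(r^{-n}\int_{B_{2r}(x)}|\na u|^p\Big)^{1/p}.
\end{equation}

\subsection*{Compactness}

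\begin{lemma}\label{comp}
Let $g_j$ converge uniformly to the Euclidean metric on a ball $B$. Suppose that $z_j$ is bounded in $W^{1,q}(B,\R^k)$ for some $q>p$, and that the $p$-Laplacians of $z_j$ with respect to $g_j$ are bounded in $L^1(B)$. Then a subsequence converges strongly in $W^{1,p}_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
We may assume that $z_j\to z$ weakly and a.e. The hypotheses say that $\dv(\mathcal A(\na z_j)+e_j)$ is bounded in $L^1$, where $e_j\to0$ in $L^{p/(p-1)}$. Test with $\eta T(z_j-z)$, where $0\leq\eta\in C_0^\infty(B)$ and $T$ is the projection of $\R^k$ onto the closed ball of radius $s$ about $0$. The measure of $\{|z_j-z|\ge s\}$ tends to zero, so this set contributes $o(1)$ because $q>p$. Hence
\[
\limsup_{j\to\infty}\int\eta\,\mathcal A(\na z_j)\cdot\na(z_j-z)\le Cs .
\]
Since $s>0$ is arbitrary, weak convergence gives $\int\eta(\mathcal A(\na z_j)-\mathcal A(\na z))\cdot\na(z_j-z)\to0$. The lemma follows from \eqref{V} and H\"older's inequality.
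\end{proof}

Part (i) of Proposition~\ref{std} follows from \eqref{ca}, \eqref{geh} and Lemma~\ref{comp}, because \eqref{pde} and \eqref{stat} pass to strong limits.

\subsection*{Decay of the energy}
Fix $\gamma\in(p/(p+1),1)$. We claim that there are $\theta\in(0,\frac14)$ and $\varepsilon>0$ with the following property. If $u\colon B_1\to K$ is weakly $p$-harmonic for a metric uniformly $\varepsilon$-close to the Euclidean one, then
\begin{equation}\label{dec}
\E_u(1)\le\varepsilon\quad\Longrightarrow\quad\E_u(\theta)\le\theta^{p\gamma}\E_u(1).
\end{equation}
If no $\varepsilon$ works for a given $\theta$, there are counterexamples $u_j$ with $\varepsilon_j^p=\E_{u_j}(1)\to0$ and with metrics tending to the Euclidean one. Let $z_j=(u_j-\bar u_j)/\varepsilon_j$, where $\bar u_j$ is the mean over $B_1$. By \eqref{geh}, $z_j$ is bounded in $W^{1,q}(B_{1/2})$. By \eqref{pde}, its $p$-Laplacian is $O(\varepsilon_j)$ in $L^1$. By Lemma~\ref{comp}, a subsequence converges strongly in $W^{1,p}_{\rm loc}(B_{1/2})$ to a solution of $\dv\mathcal A(\na z)=0$. Then \eqref{uhl} gives $\theta^{p\gamma}\le\E_z(\theta)\le C\theta^p$, which is false for small $\theta$. This proves the claim.

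If $v\in\F$ and $\E_v(r_j)\le\varepsilon$ along a sequence $r_j\to\infty$, iteration of \eqref{dec} gives $\E_v(s)\le C(s/r_j)^{p\gamma}\to0$ for each $s$. So $v$ is constant. Together with \eqref{ca}, this proves part (ii).

\subsection*{H\"older continuity of the gradient}
Under the hypothesis of (iii), we can apply \eqref{dec} at one small scale around every point $x$ near $x_0$. Iteration gives $\E_u(x,r)\le Cr^{p\gamma}$ for these $x$ and all small $r$. By Morrey's lemma, $u$ is $C^{0,\gamma}$ near $x_0$.

Fix such an $x$ and change coordinates affinely so that $x=0$ and $g(0)$ is Euclidean. Let $z$ minimize the Euclidean $p$-energy in $u+W_0^{1,p}(B_r,\R^k)$. Projection onto a closed convex set does not increase the energy, so $z$ takes values in the closed convex hull of $u(B_r)$. Thus $|u-z|\le Cr^\gamma$. Testing the equations for $u$ and $z$ with $u-z$ and using \eqref{V}, we find
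\[
\int_{B_r}|V(\na u)-V(\na z)|^2\le C(r+r^\gamma)\int_{B_r}|\na u|^p\le Cr^{n+\gamma'},
\]
where $\gamma'=\gamma-p(1-\gamma)>0$. By \eqref{uhl},
\[
\Psi_u(s)\le C(s/r)^{n+\sigma}\Psi_u(r)+Cr^{n+\gamma'}\qquad(s<r).
\]
The iteration lemma of \cite[Chapter III]{G} yields $\Psi_u(s)\le Cs^{n+\sigma'}$ with $\sigma'=\frac12\min(\sigma,\gamma')$. By \eqref{V}, returning to the original coordinates only changes the constant, uniformly in $x$. Campanato's theorem shows that $V(\na u)$ is H\"older continuous near $x_0$. Since $V^{-1}$ is locally H\"older continuous, so is $\na u$. This proves part (iii).

\end{document}
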